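\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{Exact rates of convergence for the distance to measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance to measure (DTM) of a distribution is usually estimated by averaging over the $k$ nearest of $n$ observations. Chazal, Massart and Michel bounded the error of this estimator under a regularity assumption on a quantile function, and gave a minimax lower bound that is smaller by a factor $\sqrt k$. We determine every moment of the error up to absolute constants, for every distribution and every $k\le n$, with no regularity assumption. We deduce the exact minimax rate at a point, which closes their gap. We then find the minimax rate for the sup norm over $(a,b)$-standard measures, with its exact dependence on $n$, $k$ and the ambient dimension $d\ge2$, logarithms included. This rate is free of $d$ if and only if $b\le2$.
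\end{abstract}

\section{Introduction and motivation}

A common way to read the shape of a point cloud is to study the sublevel sets of the distance to the cloud. A single misplaced observation can change these sets completely. The distance to measure (DTM) of \citet{CCM} avoids this defect by looking at a fixed proportion of the mass around each point.

Let $P$ be a probability measure on $\R^d$ and let $r\ge1$. Put $\phi_x=\|x-\cdot\|^r$, and let $F_x$ be the distribution function of $\phi_x$ under $P$. The DTM $d_{P,m,r}$ with mass parameter $m\in(0,1]$ is given by
\[
T_P(x):=d^r_{P,m,r}(x)=\frac1m\int_0^mF_x^{-1}(u)\,du .
\]
Let $P_n$ be the empirical measure of an i.i.d.\ sample $X_1,\dots,X_n$ from $P$. Throughout, $m=k/n$ with $k\in\{1,\dots,n\}$. Then $T_{P_n}(x)$, the $r$-th power of the distance to the empirical measure (DTEM), is the mean of the $k$ smallest values of $\phi_x(X_i)$. We study
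\[
\Delta(x)=T_{P_n}(x)-T_P(x).
\]

The reference result is Theorem~1 of \citet{CMM}. Suppose that $P$ has compact support, and that the modulus of continuity $\tilde\omega_x$ of $F_x^{-1}$ is bounded by a continuous increasing function $\omega$ with $\omega(u)/u$ nonincreasing. That theorem gives a deviation inequality and the bound
\begin{equation}\label{eq:CMM}
\E|\Delta(x)|\le\frac C{\sqrt k}\Big\{F_x^{-1}(m)-F_x^{-1}(0)+\omega\big(\sqrt k/n\big)\Big\}\le\frac{2C\,\omega(m)}{\sqrt k}.
\end{equation}
The same paper treats unbounded supports, with a remainder term, and the sup norm, with logarithmic factors. Its minimax lower bound is of order $\omega((k-1)/n)/k$, and the correct order for general $k$ is left open.

For fixed $m$, a functional central limit theorem is proved in \citet{CFL}. \citet{Bre} and \citet{TC} derive uniform bounds for standard measures from the results of \citet{CMM}. Under a Lipschitz condition on the quantile functions, \citet{GAR} bound the sup norm error of the DTEM by a multiple of $\sqrt{md\log n/n}+d\log n/n$. Up to sign, $T_P(x)$ is also an expected shortfall. In that literature, \citet{Bro} and \citet{WKS} give deviation bounds for bounded variables, and \citet{Man} gives worst-case lower bounds for bounded losses with effective sample size $nm$. \citet{BE} construct an optimal estimator when the variance is finite and the quantile function is locally Lipschitz. None of these results gives the order of the error for an arbitrary distribution, or the minimax rate for the sup norm.

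We prove three theorems. Theorem~\ref{th:mom} replaces \eqref{eq:CMM} by a two-sided estimate of every moment of $\Delta(x)$, valid for all $P$, $n$ and $k$. Theorem~\ref{th:point} solves the lower bound problem, for all moments and all moduli of continuity. Theorem~\ref{th:sup} gives the minimax rate for the sup norm over standard measures and shows that the DTEM attains it. The results are stated in Section~\ref{sec:main} and interpreted in Section~\ref{sec:geom}. The proofs are in Appendix~\ref{app:proofs}, and the classical inequalities they use are listed in Appendix~\ref{app:tools}.

\medskip
{\it Notation.} We write $\wedge$ and $\vee$ for minimum and maximum, $t_+=t\vee0$, $Pf=\int f\,dP$, and $\|Z\|_p=(\E|Z|^p)^{1/p}$. The ball $B(x,s)$ is open, $K$ is the support of $P$, and $\|K-x\|$ is the distance from $x$ to $K$. The quantile function is $F^{-1}(u)=\inf\{t:F(t)\ge u\}$, with $F^{-1}(0)=F^{-1}(0^+)$. The positive constants $c,C$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. These constants are absolute, except in statements about standard measures, where they depend only on $b$ and $r$.

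\section{Main results}\label{sec:main}

\subsection{Moments of the error for an arbitrary distribution}

Two quantities describe the error. Let $\xi_1,\xi_2,\dots$ be independent copies of the centered variable $F_x^{-1}(mU)-T_P(x)$, where $U$ is uniform on $(0,1)$. For $p\ge1$ put
\[
\mathcal V_p=\Big\|\frac1k\sum_{i=1}^k\xi_i\Big\|_p,\qquad
\mathcal O_p=\Big(\int_0^\infty pt^{p-1}\,\beta_p\big(m\vee F_x(T_P(x)+t)\big)\,dt\Big)^{1/p},
\]
where
\[
\beta_p(u)=\sum_{j<k}\Big(1-\frac jk\Big)^p\binom nju^j(1-u)^{n-j}.
\]
The term $\mathcal V_p$ is the error we would make with exactly $k$ observations from the mass $m$ closest to $x$. The overshoot term $\mathcal O_p$ is the cost of having to use neighbors outside this mass.

\begin{Theo}\label{th:mom}
Let $P$ be any probability measure on $\R^d$, let $x\in\R^d$ and let $1\le k\le n$. If $k=n$, suppose that $T_P(x)$ is finite. Then for every $p\ge1$,
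\[
\frac1{17}\,(\mathcal V_p+\mathcal O_p)\le\|\Delta(x)\|_p\le C\,(\mathcal V_p+\mathcal O_p),
\]
where $C$ is an absolute constant and infinite values are allowed.
\end{Theo}

\begin{Remark}
The order of $\mathcal V_p$ is classical, so the estimate is explicit. For $p\ge2$, \citet{Lat} gives
\[
k\mathcal V_p\asymp\sup\big\{\tfrac ps(\tfrac kp)^{1/s}\|\xi_1\|_s:\ 2\vee\tfrac pk\le s\le p\big\}.
\]
For $1\le p\le2$, with $\xi^*$ the decreasing rearrangement of $|\xi_1|$, \citet{JS} give
$k\mathcal V_p\asymp(k\int_0^{1/k}\xi^{*p})^{1/p}+(k\int_{1/k}^1\xi^{*2})^{1/2}$.
\end{Remark}

Since the constants do not depend on $p$, the theorem also controls deviations.

\begin{Cor}\label{cor}
Let $V$ have the Beta$(k,n-k+1)$ distribution. In the setting of Theorem~\ref{th:mom},
\begin{equation}\label{eq:cor}
\|\Delta(x)\|_p\le C\Big(1\wedge\sqrt{p/k}\Big)\,\big\|F_x^{-1}(m\vee V)-F_x^{-1}(0)\big\|_p .
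\end{equation}
Moreover, for $z\ge1$ and $m_z=1\wedge\frac1n(\sqrt k+\sqrt{2z})^2$,
\[
\Pp\Big(|\Delta(x)|>C\big(1\wedge\sqrt{z/k}\big)\big[F_x^{-1}(m_z)-F_x^{-1}(0)\big]\Big)\le2e^{-z}.
\]
\end{Cor}

\begin{Remark}
We have $\E(V-m)_+\le\sqrt k/n$ and $\tilde\omega_x(v)\le(1+v/h)\tilde\omega_x(h)$ for all $v,h\in(0,1]$. Hence $\E F_x^{-1}(m\vee V)-F_x^{-1}(m)\le2\tilde\omega_x(\sqrt k/n)$, and the case $p=1$ of \eqref{eq:cor} already implies \eqref{eq:CMM}.
\end{Remark}

\subsection{Minimax rate at a point}

Fix $x$ and a nondecreasing function $\omega:(0,1]\to[0,\infty)$. As in \citet{CMM}, let $\mathcal P_\omega$ be the set of measures with $\tilde\omega_x\le\omega$. Put $\bar\omega(h)=h\inf_{0<v\le h}\omega(v)/v$. When $\omega(u)/u$ is nonincreasing, $\bar\omega=\omega$.

\begin{Theo}\label{th:point}
For all $1\le k\le n$ and $p\ge1$, with absolute constants,
\[
\inf_{\hat T}\sup_{P\in\mathcal P_\omega}\|\hat T-T_P(x)\|_p\asymp\sup_{P\in\mathcal P_\omega}\|\Delta(x)\|_p\asymp\Big(1\wedge\sqrt{\frac pk}\Big)\,\bar\omega\Big(1\wedge\frac{k\vee p}n\Big),
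\]
where the infimum is over all estimators.
\end{Theo}

In particular, the rate $\omega(k/n)/\sqrt k$ in \eqref{eq:CMM} is minimax for every $k$.

\subsection{Minimax rate for the sup norm}

A measure is $(a,b)$-standard if $P(B(y,s))\ge1\wedge as^b$ for all $y\in K$ and $s>0$. Let $\cD$ be the closed unit ball of $\R^d$, and let $\mathcal S_{d,b}$ be the set of $(1,b)$-standard measures supported in $\cD$. Define
\[
L(s)=\log\Big(e+\frac{m^{-2/b}}s\Big),\qquad
D=\begin{cases}1&\text{if }b\le2,\\ \min\big\{d,\ m^{-2/b},\ \lceil k/L(k)\rceil\big\}&\text{if }b>2,\end{cases}
\]
and
\[
\cR=\Big(\frac{\log n}n\Big)^{1/b}\ \text{ if }k<\log n,\qquad
\cR=\Big(\frac mD\Big)^{1/b}\sqrt{\frac{D\,L(D)}k}\ \text{ if }k\ge\log n .
\]

\begin{Theo}\label{th:sup}
Let $b>0$ and $r\ge1$. There are $c,C>0$, depending only on $b$ and $r$, such that for all $d\ge2$, $n\ge3$ and $1\le k\le n$,
\[
c\,\cR\le\inf_{\hat T}\sup_{P\in\mathcal S_{d,b}}\E\sup_{x\in\cD}|\hat T(x)-T_P(x)|\le\sup_{P\in\mathcal S_{d,b}}\E\sup_{x\in\cD}|\Delta(x)|\le C\,\cR .
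\]
The upper bound also holds for $d=1$.
\end{Theo}

\begin{Remark}
The rate is the same for $(a,b)$-standard measures in a ball of radius $R$, with constants that also depend on $a$ and $R$. To see this, dilate by $R\wedge a^{-1/b}$ for the lower bound and by $R\vee a^{-1/b}$ for the upper bound.
\end{Remark}

\section{The geometric meaning of the rates}\label{sec:geom}

\subsection{Outliers near the observation point}

The bound \eqref{eq:CMM} involves $F_x^{-1}(0)$, so it reacts to an arbitrarily small mass near $x$. The true error does not. Take $P=\eps\delta_x+(1-\eps)\delta_y$ with $\|x-y\|=1$ and $0<\eps<m/2$. Then $\xi_1$ is a centered Bernoulli variable and $\mathcal O_1\le\eps/(m\sqrt k)$. Theorem~\ref{th:mom} gives $\E|\Delta(x)|\asymp(n\eps\wedge\sqrt{n\eps})/k$, while \eqref{eq:CMM} gives $1/\sqrt k$ for every such $\eps$.

\subsection{Intrinsic dimension versus ambient dimension}

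For $P\in\mathcal S_{d,b}$ and $x\in\cD$, a ball around the point of $K$ nearest to $x$ shows that
\begin{equation}\label{eq:std}
F_x^{-1}(u)-F_x^{-1}(0)\le(\|K-x\|+u^{1/b})^r-\|K-x\|^r\le Cu^{1/b},
\end{equation}
as noted in \citet{CMM}. So \eqref{eq:cor} gives $\E|\Delta(x)|\le Cm^{1/b}/\sqrt k$, whether or not $K$ is connected.

For $k<\log n$, the sup norm rate is the familiar rate of support estimation \citep[see][]{CGLM}. Suppose now that $k\ge\log n$. If $b\le2$, the rate is $m^{1/b}\sqrt{\log(e/m)/k}$ in every ambient dimension. If $b>2$, there are three regimes, one for each term in the definition of $D$:
\[
d^{\frac12-\frac1b}\,m^{1/b}\sqrt{\frac{L(d)}k},\qquad\frac{m^{2/b^2}}{\sqrt k},\qquad\Big(\frac{L(k)}n\Big)^{1/b}.
\]
The reason is that in high dimension one ball of mass $m$ can cut off $M$ independently chosen spikes of the support, each of height $(m/M)^{1/b}$. The resulting error is proportional to $M^{1/2-1/b}$, which grows with $M$ exactly when $b>2$.

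\section{Conclusion}

The pointwise error of the DTEM is now known up to absolute constants for every distribution, and the DTEM is minimax for every $k$, both at a point and for the sup norm. As in Theorem~1 of \citet{CMM}, the loss is measured on the $r$-th power of the DTM. The measures used for the lower bound in Theorem~\ref{th:sup} are spiky, and we do not claim that the same rate is optimal over smaller classes, such as measures on smooth manifolds.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Preliminary results on the overshoot}

In this subsection $k<n$. Write $Q=F_x^{-1}$ and $T=T_P(x)$. We may assume that $\phi_x(X_i)=Q(U_i)$ with $U_1,\dots,U_n$ independent and uniform. Let $U_{(j)}$ be their order statistics, and set
\[
V=U_{(k)},\quad N_u=\#\{i:U_i\le u\},\quad Z_u=(k-N_u)_+,\quad\pi(u)=\Pp(V>u)=\Pp(Z_u\ge1).
\]
Let $N=N_m$ and $\nu_j=\Pp(N=j)$. The function $g(u)=(Q(u)-T)\one_{u>m}$ is nonnegative and nondecreasing. For $t\ge0$, we have $g(u)>t$ if and only if $u>u_t:=m\vee F_x(T+t)$. Define
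\[
I=\sum_{j\le k}g(U_{(j)})=\int_0^\infty Z_{u_t}\,dt,\qquad\text{and note that}\quad(k\mathcal O_p)^p=\int_0^\infty pt^{p-1}\,\E Z_{u_t}^p\,dt .
\]

For $m\le u<1$ and $l\ge1$,
\begin{equation}\label{eq:tilt}
\Pp(Z_u=l)=\nu_{k-l}\,e^{-\kappa(u)-l\theta(u)},
\end{equation}
where $\theta(u)=\log\frac{u(1-m)}{m(1-u)}$ and $\kappa(u)=k\log\frac mu+(n-k)\log\frac{1-m}{1-u}$. Both functions vanish at $m$ and increase, and
\begin{equation}\label{eq:kappa}
\kappa'(u)=\frac{n(u-m)}{u(1-u)}=\frac ku\big(e^{\theta(u)}-1\big).
\end{equation}
Let $\ell$ be the largest $l\in\{1,\dots,k\}$ with $\nu_{k-l}\ge e^{-p}\nu_{k-1}$. Define the nonincreasing function
\[
\lambda(u)=\ell\wedge\big(1+\lfloor p/\theta(u)\rfloor\big),\qquad\lambda(m)=\ell,\quad\lambda(1)=1 .
\]

\begin{Lemma}\label{lem:bin}
Let $u\in[m,1]$.
\begin{enumerate}
\item[(i)] $\Pp(Z_u>j\ell)\le e^{-jp}\pi(u)$ for every integer $j\ge0$.
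\item[(ii)] $\E Z_u^p\ge(c\lambda(u))^p\,\pi(u)$.
\item[(iii)] $c\ell\le\|Z_m\|_p\le C(k\wedge\sqrt{pk})$.
\item[(iv)] If $p\le k$, then $\|(N-k)_+\|_p\le C\|Z_m\|_p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $0\le i\le k$,
\begin{equation}\label{eq:ratio}
\frac{\nu_{k-i-1}}{\nu_{k-i}}=\frac{1-i/k}{1+(i+1)/(n-k)} .
\end{equation}
This ratio is at most $1$ and decreases with $i$. Since $\nu_{k-1-\ell}<e^{-p}\nu_{k-1}$, it follows that $\nu_{k-l-\ell}\le e^{-p}\nu_{k-l}$ for all $l\ge1$. With \eqref{eq:tilt}, this gives (i).

For $1\le l\le\lambda(u)$, the ratio $\Pp(Z_u=l)/\Pp(Z_u=1)$ lies in $[e^{-2p},1]$. At least half of these $l$ exceed $\lambda(u)/2$. Hence $\Pp(Z_u>\lambda(u)/2)\ge\pi(u)/(1+e^{2p})$, which gives (ii).

We have $\Pp(N\le k)\ge1/2$ by (B1) and $\nu_k\le2\nu_{k-1}$ by \eqref{eq:ratio}. So $\pi(m)\ge1/6$, and (ii) gives the lower bound in (iii). The upper bound follows from $Z_m\le k$ and $\Pp(Z_m\ge t)\le e^{-t^2/(2k)}$.

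For (iv), let $s=k\wedge(n-k)$. For $1\le i\le s/2$ the ratio \eqref{eq:ratio} is at least $e^{-4i/s}$. Thus $\nu_{k-l}\ge e^{-2l^2/s}\nu_{k-1}$ for $1\le l\le s/2$, and $\ell\ge\frac14(s\wedge\sqrt{ps})$. If $p\le s$, then $\|N-k\|_p\le C\sqrt{ps}$ by (B1). If $s<p\le k$, then $(N-k)_+\le n-k=s$. In both cases (iii) concludes the proof.
\end{proof}

\begin{Lemma}\label{lem:over}
We have $k\mathcal O_p\le\|I\|_p\le Ck\mathcal O_p$ and $\|I\|_p\le C\ell\,\|g(V)\|_p$.
\end{Lemma}

\begin{proof}
Since $t\mapsto Z_{u_t}$ is nonincreasing,
\[
I^p=\int_0^\infty pZ_{u_t}\Big(\int_0^tZ_{u_s}ds\Big)^{p-1}dt\ge\int_0^\infty pt^{p-1}Z_{u_t}^p\,dt .
\]
This is the lower bound. Now let $\Psi=\int_0^\infty pt^{p-1}\lambda(u_t)^p\pi(u_t)\,dt$. We have $\Psi\le(Ck\mathcal O_p)^p$ by Lemma~\ref{lem:bin}(ii), and $\Psi\le\ell^p\,\E g(V)^p$. It therefore suffices to show that $\|I\|_p\le C\Psi^{1/p}$.

Let $t_0=\sup\{t\ge0:\lambda(u_t)=\ell\}$, with $\sup\emptyset=0$. Write $I=I_1+I_2$, where $I_1=\sum_{j\le k}g(U_{(j)})\wedge t_0$.

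\paragraph{$\bullet$ The term $I_1$.} For $1\le l\le k$, Lemma~\ref{lem:bin}(i) gives
\[
\E\big(g(U_{(k+1-l)})\wedge t_0\big)^p=\int_0^{t_0}pt^{p-1}\Pp(Z_{u_t}\ge l)\,dt\le e^{-p\lfloor(l-1)/\ell\rfloor}\,\ell^{-p}\,\Psi .
\]
By Minkowski's inequality, $\|I_1\|_p\le2\Psi^{1/p}$.

\paragraph{$\bullet$ The term $I_2$.} Define $S\ge0$ by
\[
S^p=\pi(V)^{-1/2}\int_0^{g(V)}pt^{p-1}\lambda(u_t)^p\,\pi(u_t)^{1/2}\,dt .
\]
The variable $\pi(V)$ is uniform, so $\E[\pi(V)^{-1/2}\one_{V>u}]=2\pi(u)^{1/2}$ and $\E S^p=2\Psi$.

Let $m<u\le V$. Restricting the integral to $t<g(u)$, where $u_t<u$, gives $S^p\ge g(u)^p\lambda(u)^p(\pi(u)/\pi(V))^{1/2}$. By \eqref{eq:tilt}, the function $\pi e^\kappa$ is nonincreasing. Hence
\[
g(u)\le\frac{S\,w(u)}{\lambda(u)},\qquad w(u):=\exp\Big(-\frac{\kappa(V)-\kappa(u)}{2p}\Big)\le1 .
\]
In particular $g(V)\le S$. If $g(u)>t_0$, then $\lambda(u)<\ell$, so $\lambda(u)\ge p/\theta(u)$. Therefore
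\[
I_2\le S\,(1+\Theta/p),\qquad\Theta=\sum_{j<k:\ U_{(j)}>m}\theta(U_{(j)})\,w(U_{(j)}).
\]
Given $V$, the points $U_{(j)}$ with $j<k$ form a uniform sample of $[0,V]$. By convexity, $e^{\theta w}-1\le w(e^\theta-1)$. On $\{V>m\}$, identity \eqref{eq:kappa} then gives
\[
\log\E[e^\Theta\mid V]\le\frac{k-1}V\int_m^V\big(e^{\theta w}-1\big)\,du\le\int_m^Vw\,\kappa'\,du\le2p .
\]
Since $(1+\Theta/p)^p\le e^\Theta$ and $S$ is a function of $V$, we obtain $\E I_2^p\le2e^{2p}\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:mom}}

Let $\Sigma_j=\xi_1+\dots+\xi_j$, with the $\xi_i$ independent of the $U_i$. If $k=n$, then $\Delta(x)$ is distributed as $\Sigma_k/k$ and $\mathcal O_p=0$. So let $k<n$. By the conditional Jensen inequality, $\|\Sigma_j\|_p$ is nondecreasing in $j$ and $\|\Sigma_j\|_p/j$ is nonincreasing. We have
\[
k\Delta(x)=A+I,\qquad A=\sum_{j\le k\wedge N}\big(Q(U_{(j)})-T\big).
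\]
Let $\mathcal B$ be the $\sigma$-field generated by $N$ and the order statistics larger than $m$. The variable $I$ is $\mathcal B$-measurable and vanishes when $N\ge k$. Given $\mathcal B$, the variable $A$ is distributed as the sum of the $k\wedge N$ smallest of $\xi_1,\dots,\xi_N$, and we use this representation.

\paragraph{$\bullet$ Lower bound.} We have $I=\one_{N\le k}\,\E[k\Delta(x)\mid\mathcal B]$. Hence $k\mathcal O_p\le\|I\|_p\le k\|\Delta(x)\|_p$, and $\|A\|_p\le2k\|\Delta(x)\|_p$. Since $\nu_j$ increases on $\{0,\dots,k\}$, we have $\Pp(k/2\le N\le k)\ge1/4$. On this event $A=\Sigma_N$, so $\|A\|_p\ge\|\Sigma_k\|_p/8$. Thus $\mathcal V_p\le16\|\Delta(x)\|_p$.

\paragraph{$\bullet$ Upper bound.} By Lemma~\ref{lem:over}, it suffices to prove $\|A\|_p\le C(\|\Sigma_k\|_p+\|I\|_p)$. First, $\|A\one_{N\le k}\|_p\le\|\Sigma_k\|_p$.

If $p\ge k$, summing over all $k$-subsets of $\{1,\dots,N\}$ gives
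\[
\E|A|^p\one_{N>k}\le\E\binom Nk\;\E|\Sigma_k|^p=\binom nkm^k\,\E|\Sigma_k|^p\le e^p\,\E|\Sigma_k|^p .
\]

If $p\le k$, put $\delta=Q(m)-T$, so that $\xi_i\le\delta$ and $I\ge\delta Z_m$. On $\{N>k\}$ we have $\Sigma_N-\delta(N-k)\le A\le\Sigma_k$. By (B1),
\[
\|\Sigma_N\one_{N>k}\|_p\le\|N/k\|_p\,\|\Sigma_k\|_p\le C\|\Sigma_k\|_p .
\]
Finally, $\delta\|(N-k)_+\|_p\le C\|I\|_p$ by Lemma~\ref{lem:bin}(iv). \qed

\subsection{Proof of Corollary~\ref{cor}}

The $\xi_i$ lie in an interval of length $Q(m)-Q(0)$, so Hoeffding's inequality gives $\mathcal V_p\le C(1\wedge\sqrt{p/k})(Q(m)-Q(0))$. For $k<n$, Lemmas~\ref{lem:over} and~\ref{lem:bin}(iii) give $\mathcal O_p\le C(1\wedge\sqrt{p/k})\|g(V)\|_p$. This proves \eqref{eq:cor}.

By (B1), $\Pp(V>m_z)\le e^{-z}$. On $\{V\le m_z\}$, replacing $Q$ by $Q\wedge Q(m_z)$ does not change $\Delta(x)$. Apply \eqref{eq:cor} with $p=z$ to this truncated quantile function, and then Markov's inequality. \qed

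\subsection{Proof of Theorem~\ref{th:point}}

Let $h=1\wedge\frac{k\vee p}n$. For $P\in\mathcal P_\omega$ and $v\le h$, we have $\tilde\omega_x(h)\le2h\,\omega(v)/v$. Hence $Q(u)-Q(0)\le2\bar\omega(h)(1+u/h)$. The identity $\E V^s=\prod_{i=0}^{s-1}\frac{k+i}{n+1+i}$, with $s=\lceil p\rceil$, gives $\|V\|_p\le2h$. The upper bound now follows from \eqref{eq:cor}.

For the lower bound, let $\sigma=\bar\omega(h)/h$, which we may assume positive. Consider a continuous nonnegative function that has slope $\sigma$ on an interval of length at most $h$ and is constant on either side. Its modulus of continuity at $v$ is at most $\sigma(v\wedge h)\le\omega(v)$. It is thus the quantile function $F_x^{-1}$ of a measure in $\mathcal P_\omega$, carried by a fixed half-line from $x$. We choose two such functions $Q_0,Q_1$, with measures $P^0,P^1$.

If $p\le k$, then $h=m$. Put $\gamma=\sqrt{p/k}$, $s_0=m/4$, $s_1=(1+\gamma)s_0$, and $Q_i(u)=\sigma\min\{(u-s_i)_+,m/4\}$. The two values of $T$ differ by $\gamma\sigma h/16$. The measures differ only in the weights of their two atoms, and
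\[
\chi^2(P^1,P^0)=\Big(\frac{\gamma m}4\Big)^2\Big(\frac4m+\frac1{1-m/2}\Big)\le\frac pn .
\]

If $p>k$, put $Q_0(u)=\sigma\min\{u,h/2\}$ and $Q_1(u)=\sigma\min\{u+h/4,h/2\}$. Then $Q_1\ge Q_0$, and $Q_1-Q_0=\sigma h/4$ on $[0,m/4]$. So the values of $T$ differ by at least $\sigma h/16$. Also
\[
\chi^2(P^1,P^0)=\frac h4+\frac{(h/4)^2}{1-h/2}\le h\le\frac pn .
\]
In both cases (B4) gives the result. \qed

\subsection{A covering lemma for standard measures}

From now on, constants depend only on $b$ and $r$. Let $P\in\mathcal S_{d,b}$. An $\eps$-net is a maximal subset of $K$ with mutual distances at least $\eps$. For $\eps\le1$, its Voronoi cells in $K$ have radius at most $\eps$ and mass at least $(\eps/2)^b$, so it has at most $(2/\eps)^b$ points. The functions $\phi_x$, $x\in\cD$, are $C$-Lipschitz on $\cD$ and bounded by $2^r$. Put $\alpha=2b/(b+2)$, $e_M=M^{-1/\alpha}=M^{-1/2-1/b}$, and
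\[
H(\eps)=\inf\Big\{M\log\Big(e+\frac{e_M}\eps\Big):\ M\ge1\vee\min\big(m\eps^{-b},\,d,\,\eps^{-\alpha}\big)\Big\}.
\]
The function $H$ is nonincreasing, and $\log(e/\eps)\le CH(\eps)$ for $\eps\le1$.

\begin{Lemma}\label{lem:cover}
There is a constant $C_1=C_1(b,r)$ with the following property. Let $A\ge1$, $\mu=1\wedge Am$ and $\eps\in(0,1]$. There is a family $\mathcal G$ of Borel functions on $K$, with $\log|\mathcal G|\le C_1H(\eps)$, such that for every $x\in\cD$ some $\psi\in\mathcal G$ satisfies, with $q_x=F_x^{-1}(\mu)$,
\[
\phi_x\le\psi,\qquad\psi\wedge q_x\le\phi_x+C_1A^{1/b}\eps,\qquad P\big(\psi\le q_x+C_1A^{1/b}\eps\big)\ge\mu .
\]
\end{Lemma}

Step~1 below is the perceptron covering of \citet{Zha}. Step~2 follows the multiscale argument used for the entropy of convex hulls \citep{BP,Car}, from which the exponent $\alpha$ comes. Step~3 localizes this argument to the part of $K$ closest to $x$.

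\begin{proof}
If $A^{1/b}\eps>1$, take $\psi=2^r$. Otherwise, fix $M$ as in the definition of $H(\eps)$, and rename $A^{1/b}\eps$ as $\eps$. Then $M\ge1\vee\min(\mu\eps^{-b},d,\eps^{-\alpha})$. With $\Lambda=1\vee(e_M/\eps)$, it suffices to reach precision $C\eps$ with $\log|\mathcal G|\le CM\log(e\Lambda)$.

\emph{Step 1: finitely many vectors.} Let $v_1,\dots,v_N$ have norm at most $1$, let $s>0$, and let $u$ be a unit vector. Start from $w=0$. As long as $|\langle u-w,v_i\rangle|>s^{-1/2}$ for some $i$, add $\pm s^{-1/2}v_i$ to $w$, with the sign of this scalar product. Each step lowers $\|u-w\|^2$ by at least $1/s$, so there are at most $s$ steps. At the end, $\max_i|\langle u-w,v_i\rangle|\le s^{-1/2}$. The number of possible final vectors $w$ is at most $\binom{2N+\lfloor s\rfloor}{2N}$, whose logarithm is at most
\begin{equation}\label{eq:perc}
s\log(e+2eN/s)\ \wedge\ 2N\log\big(e+es/(2N)\big).
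\end{equation}

\emph{Step 2: linear functions at precision $e_M$.} Let $\cN_j$ be a $2^{-j}$-net, and choose $J$ with $\eps/2<2^{-J}\le\eps$. For $y\in\cN_J$, set $y_J=y$, let $y_{j-1}$ be a point of $\cN_{j-1}$ nearest to $y_j$ (chosen by a fixed rule), and set $y_{-1}=0$. Put $a_j=2^jM^{-1/b}$. The increment $y_j-y_{j-1}$ has norm at most $2^{1-j}$ and takes at most $|\cN_j|\le2^bMa_j^b$ values.

Apply Step~1 to these increments divided by $2^{1-j}$, with $s=M/a_j$ if $a_j\ge1$ and $s=M/a_j^4$ otherwise. For each unit vector $u$ we obtain $w_0,\dots,w_J$ such that
\begin{equation}\label{eq:incr}
|\langle u-w_j,\,y_j-y_{j-1}\rangle|\le2e_M\big(a_j\wedge a_j^{-1/2}\big)\qquad(y\in\cN_J).
\end{equation}
By \eqref{eq:perc}, the logarithm of the number of sequences $(w_j)$ is at most
\[
CM\sum_{a_j\ge1}a_j^{-1}\log(ea_j)+CM\sum_{a_j<1}a_j^b\log(e/a_j)\le CM .
\]
The function $\lambda_0(y)=\sum_j\langle w_j,y_j-y_{j-1}\rangle$ is within $Ce_M$ of $\langle u,\cdot\rangle$ on $\cN_J$.

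\emph{Step 3: linear functions at precision $\eps$.} Let $n_0=\lceil4^b\mu\eps^{-b}\rceil$. We construct at most $\exp(CM\log(e\Lambda))$ functions, each defined on a subset of $\cN_J$, with the following property. For every unit vector $u$ and every $S\subset\cN_J$ with $|S|\le n_0$, one of them has a domain containing $S$ and is within $C\eps$ of $\langle u,\cdot\rangle$ on its whole domain.

If $M\ge\eps^{-\alpha}$, then $e_M\le\eps$ and the functions $\lambda_0$ suffice.

If $M\ge d$, consider the linear functions that give the same $\lambda_0$. For the sup norm on $\cN_J$, they form a set of diameter at most $Ce_M$ in a space of dimension at most $d$. By a volume comparison, $(C\Lambda)^d$ balls of radius $\eps$ cover this set.

If $M\ge\mu\eps^{-b}$, then $n_0\le CM$. Let $i$ be the largest $j\le J$ with $a_j\le\Lambda^2$. It exists because $a_0\le1$, and $|\cN_i|\le2^bM\Lambda^{2b}$. Consider the sum
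\[
\langle u,y\rangle-\lambda_0(y)=\sum_j\langle u-w_j,\,y_j-y_{j-1}\rangle .
\]
By \eqref{eq:incr}, the terms with $j>i$ contribute at most $Ce_M/\Lambda\le C\eps$. The terms with $j\le i$ add up to a function of $y_i$ that is bounded by $Ce_M$. Record the set $S'=\{y_i:y\in S\}$ and the values of this function on $S'$, rounded to $\eps\mathbb Z$. There are at most $\exp(CM\log(e\Lambda))$ possible records. Adding the rounded values to $\lambda_0$ gives the required function on $\{y:y_i\in S'\}$.

\emph{Step 4: distance functions.} Let $x\in\cD$. Let $S$ consist of the $n_0$ points of $\cN_J$ nearest to $x$, or of all points if there are fewer, and let $z$ be the nearest one. Choose $x'=z+\varrho u$ on the segment $[z,x]$, with $\|u\|=1$, $\varrho\in\{0,\eps,2\eps,\dots\}$ and $\|x-x'\|\le\eps$. Then $z$ is also nearest to $x'$. So for $y\in\cN_J$,
\[
\varrho^2\le\|x'-y\|^2=\|z-y\|^2+\varrho^2+2\varrho\langle u,z\rangle-2\varrho\langle u,y\rangle .
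\]
Round $\langle u,z\rangle$ to $\eps\mathbb Z$, and replace $\langle u,y\rangle$ by its approximation from Step~3. This changes the right side by at most $C\varrho\eps$, and hence changes the square root of its positive part by at most $C\eps$. There are at most $C\eps^{-b-2}\le\exp(CM\log(e\Lambda))$ choices for $z$, $\varrho$ and the rounded value.

Extend the resulting approximation of $\|x-\cdot\|$ as a constant on each Voronoi cell of its domain. Add $C\eps$, so that it becomes an upper bound. Truncate it at $2$, give it the value $2$ on the remaining cells, and let $\psi$ be its $r$-th power.

Let $W$ be the union of the cells of $S$. Then $\psi\ge\phi_x$ on $K$, and $\psi\le\phi_x+C\eps$ on $W$. Also $P(W)\ge\mu$, so $\sup_W\phi_x\ge q_x$. By the choice of $S$, we have $\phi_x\ge\sup_W\phi_x-C\eps$ on $K\setminus W$. This proves the second property. It also shows that either $K\cap\{\phi_x\le q_x\}\subset W$, or $\sup_W\phi_x\le q_x+C\eps$. The third property follows in both cases.
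\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{th:sup}}

We always have $|\Delta(x)|\le2^r$, so events of probability at most $C\cR$ can be discarded.

\paragraph{$\bullet$ The case $k<\log n$.} Let $\eps=(A\log n/n)^{1/b}$ with $A$ a large constant. We may assume $\eps\le1$. By (B1), with probability at least $1-n^{-1/b}$, every cell of an $\eps$-net has mass at least $m$ under both $P$ and $P_n$. Then $T_P(x)$ and $T_{P_n}(x)$ both lie between $\|K-x\|^r$ and $(\|K-x\|+2\eps)^r$, for every $x$. This proves the bound.

\paragraph{$\bullet$ Entropy estimates.} From now on $k\ge\log n$. Put $M_0=m^{-2/b}$ and $\rho_M=(m/M)^{1/b}$. Let $D'=\lceil k/L(k)\rceil$. Then $D\le D'\le k$ and $L(k)\le L(D')\le2L(k)$. Since $L(k)\le Ck$ and $s\mapsto sL(s)$ is increasing,
\begin{equation}\label{eq:DL}
k\le D'L(D')\le Ck,\qquad DL(D)\le Ck .
\end{equation}
We have $e_M/\rho_M=\sqrt{M_0/M}$. The definition of $H$ gives, for $M,s\ge1$,
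\begin{align}
H(\rho_M)&\le2ML(M),\label{eq:H1}\\
H(\rho_M/s)&\le Cs^\alpha ML(M)\qquad\text{if }M\in\{d,M_0\}.\label{eq:H2}
\end{align}
For \eqref{eq:H2}, use the values $d$ and $s^\alpha M_0$, respectively, in the infimum.

Let $s_*=1\vee\sqrt{k/(DL(D))}$ and $\eps_*=\rho_D/s_*$. By \eqref{eq:DL}, $\eps_*\asymp\cR$. Let $\gamma=b$ if $b\le2$, and $\gamma=\alpha<2$ if $b>2$. Then
\begin{equation}\label{eq:H3}
H(\rho_D/s)\le Cs^\gamma DL(D)\quad(1\le s\le s_*),\qquad\text{and so}\quad H(\eps_*)\le Ck .
\end{equation}
Indeed, this follows from \eqref{eq:H1} if $b\le2$ or $s_*=1$. In the remaining case $D\ne D'$ by \eqref{eq:DL}, so \eqref{eq:H2} applies.

\paragraph{$\bullet$ Localization.} Apply Lemma~\ref{lem:cover} at scale $\eps_*$, with $A\ge2$. Suppose first that $\mu<1$. By (B1), outside an event of probability $\exp(C_1H(\eps_*)-Ak/8)$, each $\psi\in\mathcal G$ is at most its $\mu$-quantile at $k$ or more sample points. By \eqref{eq:H3}, we can fix $A=A(b,r)$ so that this probability is at most $n^{-1/b-1/2}\le\cR$. Outside this event, the $k$-th smallest value $\hat t_x$ of the $\phi_x(X_i)$ satisfies
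\begin{equation}\label{eq:loc}
\hat t_x\le q_x+C\eps_*\qquad\text{for all }x\in\cD .
\end{equation}
If $\mu=1$, then \eqref{eq:loc} holds almost surely.

\paragraph{$\bullet$ Reduction to an empirical process.} We use the formula of \citet{RU}:
\[
mT_P(x)=\max_{t\in\R}\{mt-P(t-\phi_x)_+\}.
\]
The expression in braces has right derivative $m-F_x(t)$, and the maximum is attained at $F_x^{-1}(m)$. Let
\[
\mathcal F=\{(t-\phi_x)_+:\ x\in\cD,\ 0\le t\le q_x\}.
\]
Each $f\in\mathcal F$ satisfies $P(f>0)\le\mu$, and $f\le C\rho_1$ on $K$ by \eqref{eq:std}. Suppose that we assign to each $f$ a function $\tilde f$ with
\begin{equation}\label{eq:sand}
(f-C\eps_*)_+\le\tilde f\le f,
\end{equation}
and let $\Gamma=\sup_{f\in\mathcal F}|(P_n-P)\tilde f|$. For $t=F_x^{-1}(m)$ and $f=(t-\phi_x)_+$,
\[
mT_{P_n}(x)\ge m(t-C\eps_*)-P_n\tilde f\ge mT_P(x)-Cm\eps_*-\Gamma .
\]
For $t=\hat t_x\wedge q_x$ and the corresponding $f$, on the event \eqref{eq:loc},
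\[
mT_{P_n}(x)\le mt+Cm\eps_*-P_n\tilde f\le mt+Cm\eps_*-P(f-C\eps_*)_++\Gamma\le mT_P(x)+2Cm\eps_*+\Gamma .
\]
It remains to choose $\tilde f$ so that $\E\Gamma\le Cm\cR$.

\paragraph{$\bullet$ Chaining.} For $f=(t-\phi_x)_+\in\mathcal F$ and $\eps\le1$, let $f^\eps=(\eps\lfloor t/\eps\rfloor-\psi)_+$, where $\psi$ is given by Lemma~\ref{lem:cover} at scale $\eps$. Then $(f-C\eps)_+\le f^\eps\le f$, and there are at most $e^{CH(\eps)}$ functions $f^\eps$.

Let $\eps_j=2^j\eps_*$ and $h\in[\eps_*,\infty]$. Write $f^{\eps_*}\wedge h$ as a telescoping sum along the functions $f^{\eps_j}\wedge h$ with $\eps_j\le h\wedge\rho_1$, ending with the zero function. The $j$-th difference is bounded by $C\eps_j$, vanishes outside a set of mass $\mu$, and belongs to a family of at most $e^{CH(\eps_j)}$ functions. Since $H(\eps_j)\le Ck$, (B2) gives
\begin{equation}\label{eq:chain}
\frac1m\,\E\sup_{f\in\mathcal F}|(P_n-P)(f^{\eps_*}\wedge h)|\le C\sum_{j\ge0:\ \eps_j\le h\wedge\rho_1}\eps_j\sqrt{\frac{H(\eps_j)}k}.
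\end{equation}

\paragraph{$\bullet$ The case $b\ne2$.} Take $\tilde f=f^{\eps_*}$ and $h=\infty$. By \eqref{eq:H3}, a term of \eqref{eq:chain} with $\eps_j=\rho_D/s$ and $s\ge1$ is at most $Cs^{\gamma/2-1}\cR$. Terms with $\eps_j=s\rho_D$ and $s>1$ occur only when $b>2$. By \eqref{eq:H1} with $M=Ds^{-b}$, such a term is at most $Cs^{1-b/2}\sqrt{\log(es)}\,\cR$. Both series converge over dyadic values of $s$, so $\E\Gamma\le Cm\cR$.

\paragraph{$\bullet$ The case $b=2$.} Here \eqref{eq:chain} would lose a logarithm at large scales, and we use it only at small ones. Write $L=L(1)=\log(e+1/m)$, so that $\cR=\sqrt{L/n}$. Let $h=m\vee\eps_*$ and
\[
\tilde f=f^{\eps_*}\wedge h+(f-h)_+,
\]
which satisfies \eqref{eq:sand}. If $h=\eps_*$, the sum in \eqref{eq:chain} has one term, which is at most $C\eps_*$. If $h=m=\rho_{M_0}$, the sum is at most $C/\sqrt n$ by \eqref{eq:H2}. So only $(f-h)_+$ remains to be treated.

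Let $h_i=2^ih$. For $i\ge1$, let $\chi_i$ be the piecewise linear tent function that vanishes outside $(h_{i-1},h_{i+1})$ and has its peak $h_i-h$ at $h_i$. Each $\chi_i$ is $2$-Lipschitz, and $(f-h)_+=\sum_i\chi_i(f)$. Since $f\le C\sqrt m$ and $h\ge m$, we need only the indices with $h_i\le C\sqrt m$, and there are at most $CL$ of them.

For each such $i$, partition $K$ into the cells of a $ch_i$-net. Here $c\le1$ is small enough that $ch_i\le1$ and that every $f\in\mathcal F$ varies by at most $h_i/4$ on each cell. A cell $\Omega$ of level $i$ has $P(\Omega)\ge c'h_i^2$. Call it active for $f$ if $\chi_i(f)$ is not identically zero on it. In that case $h_i/4<f<4h_i$ on $\Omega$. Hence, summing over all levels,
\begin{equation}\label{eq:active}
\sum_{\Omega\text{ active for }f}P(\Omega)\le4\mu .
\end{equation}
Let $Y_\Omega=\sup_{f\in\mathcal F}|(P_n-P)(\chi_i(f)\one_\Omega)|$. We claim that
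\begin{equation}\label{eq:cell}
\E Y_\Omega\le Ch_i\sqrt{P(\Omega)/n}.
\end{equation}

Let $y_0$ be the net point of $\Omega$. Only pairs $(x,t)$ with $|t-\phi_x(y_0)|\le4h_i$ contribute to $Y_\Omega$. So by (B3), with independent random signs $\sigma_j$,
\[
n\,\E Y_\Omega\le Ch_i\sqrt{nP(\Omega)}+C\,\E\sup_{x\in\cD}\Big|\sum_j\sigma_j\one_\Omega(X_j)\big(\phi_x(X_j)-\phi_x(y_0)\big)\Big| .
\]
Let $G$ be an independent standard Gaussian vector, so that $\|v\|^r=c_r\E_G|\langle G,v\rangle|^r$. Put $s=\langle G,x-y_0\rangle$, $v_j=\langle G,X_j-y_0\rangle$ and
\[
R(w)=\sum_j\sigma_j\one_\Omega(X_j)\,\one\{w\text{ lies between }0\text{ and }v_j\}.
\]
Write $|v_j-s|^r-|s|^r$ as the integral from $0$ to $v_j$ of the derivative of $w\mapsto|w-s|^r$. The absolute value inside the supremum is then at most
\[
C\,\E_G\int_\R|w-s|^{r-1}|R(w)|\,dw\le C\int_\R(1+|w|)^{r-1}\big(\E_GR(w)^2\big)^{1/2}dw,
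\]
by the Cauchy--Schwarz inequality. The last expression does not depend on $x$. Moreover, $\E R(w)^2\le nP(\Omega)e^{-w^2/(2h_i^2)}$ and $h_i\le C$. This proves \eqref{eq:cell}.

Now combine \eqref{eq:cell} with (B2), using $P(\Omega)\ge c'h_i^2$ and $h_i\ge c\sqrt{L/n}$. For every $z>0$, with probability at least $1-e^{-z}$,
\[
\frac{Y_\Omega}{P(\Omega)}\le C\Big(\sqrt{\frac{1+z}n}+\frac z{nh_i}\Big)\le C_2\,\cR\,\Big(1+\frac zL\Big).
\]
Thus $\zeta_\Omega=Y_\Omega/(C_2\cR P(\Omega))$ satisfies $\E(\zeta_\Omega-2)_+\le e^{-L}/L\le m/L$. By \eqref{eq:active},
\[
\sup_{f\in\mathcal F}|(P_n-P)(f-h)_+|\le C_2\,\cR\,\Big(8\mu+\sum_{\text{all }\Omega}P(\Omega)(\zeta_\Omega-2)_+\Big).
\]
The cells of all levels have total mass at most $CL$. The expectation of the right side is therefore at most $Cm\cR$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{th:sup}}

\paragraph{$\bullet$ A measure with many spikes.} Let $1\le M\le d/2$ and $J\ge256$ be integers, and let $w>0$ satisfy
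\begin{equation}\label{eq:small}
M^{1+b/2}J^{1+2b}\,w\le c_0
\end{equation}
for a small constant $c_0=c_0(b)$. Define $\eps$ by $w=2(4\eps)^b$. Let $\eta$ be the smallest number of the form $2^l\eps$ that is at least $J^2\sqrt M\,\eps$.

Choose $M$ mutually orthogonal planes in $\R^d$. For $0\le j\le J$, let $v_{ij}$ be the unit vector at angle $j/J$ in the $i$-th plane. Put $\bar v=M^{-1/2}\sum_iv_{i0}$. For $i\le M$ and $1\le j\le J$, the spike $(i,j)$ consists of the atoms
\[
y_{ij}(\sigma)=\eta v_{ij}-\sigma\bar v,\qquad\sigma\in\{0,\eps,2\eps,4\eps,\dots,\eta\}.
\]
The tip $\sigma=0$ has mass $w$, and each other atom has mass $2(4\sigma)^b$. The total mass is at most $CMJ\eta^b$, which is at most $1/2$ by \eqref{eq:small}. In particular $(4\eta)^b\le1/4$, so $\eta\le1/4$. Put the remaining mass at $-\eta\bar v$, and call the resulting measure $P^0$.

Let $\tau\in(0,w/2]$ or $\tau=w$. For $\theta\in\{1,\dots,J\}^M$, obtain $P^\theta$ from $P^0$ by moving a mass $\tau$ from each of the $M$ tips $(i,\theta_i)$ to $-\eta\bar v$. Since $Mw\le1/2$,
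\begin{equation}\label{eq:chi}
\chi^2(P^\theta,P^0)\le M\tau^2/w+2M^2\tau^2\le2M\tau^2/w .
\end{equation}

We check that $P^\theta\in\mathcal S_{d,b}$. All atoms have norm at most $2\eta$, so only radii $s\le4\eta$ matter. The atom $-\eta\bar v$ has mass at least $1/2\ge s^b$. Consider an atom $y_{ij}(\sigma)$ of positive mass. If $s\le4(\sigma\vee\eps)$, its own mass is at least $s^b$. Otherwise the same spike has an atom with parameter in $[s/4,s/2)$. That atom is at distance less than $s$ and has mass at least $s^b$.

\paragraph{$\bullet$ Separation.} The unit vector $x_\theta=M^{-1/2}\sum_iv_{i\theta_i}$ satisfies $\langle x_\theta,\bar v\rangle\ge\cos1>1/2$. With $t_0=1+\eta^2-2\eta/\sqrt M$,
\[
\|x_\theta-y_{ij}(\sigma)\|^2-t_0=\frac{2\eta}{\sqrt M}\Big(1-\cos\frac{j-\theta_i}J\Big)+\sigma^2+2\sigma\langle x_\theta-\eta v_{ij},\bar v\rangle\ge\frac\eps2\,\one_{j\ne\theta_i}+\frac\sigma2 .
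\]
Also $\|x_\theta+\eta\bar v\|^2-t_0\ge\eta\ge\eps$, and all distances from $x_\theta$ to the atoms lie in $[1/2,3/2]$. So $\phi_{x_\theta}$ takes a common value at the $M$ tips $(i,\theta_i)$, and is larger by at least $c\eps$ at every other atom.

Let $\theta'$ be at Hamming distance $\delta$ from $\theta$. Then $P^{\theta'}$ is obtained from $P^\theta$ by moving a total mass $\delta\tau$ to these nearest tips. Since $T_P(x)=\frac1m\int_0^\infty(m-F_x(t))_+\,dt$, we get
\begin{equation}\label{eq:sep}
T_{P^\theta}(x_\theta)-T_{P^{\theta'}}(x_\theta)\ge\frac{c\eps}m\Big[m\wedge\big(M(w-\tau)+\delta\tau\big)-m\wedge M(w-\tau)\Big].
\end{equation}

A maximal set $\Theta$ of words with mutual Hamming distances at least $M/2$ has $|\Theta|\ge J^M/(2^MJ^{M/2})\ge J^{M/4}\ge4$. Suppose that
\begin{equation}\label{eq:fano}
32\,n\tau^2\le w\log J .
\end{equation}
Then, by \eqref{eq:chi} and (B4), every test among the $P^\theta$ with $\theta\in\Theta$ has maximal error probability at least $1/4$. The minimax risk is therefore at least one eighth of the right side of \eqref{eq:sep} with $\delta=M/2$.

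\paragraph{$\bullet$ The case $k\ge\log n$.} Take $M=1\vee\lfloor D/2\rfloor$, so that $M\le d/2$, $M\le M_0$ and $M\asymp D$. Put
\[
J=\big\lceil256\,(M_0/M)^{b/(2+4b)}\big\rceil,\qquad w=c_1\frac mM,\qquad\tau=c_1w\sqrt{\frac{M\log J}k}.
\]
Then $\log J\asymp L(D)$, and $M\log J\le Ck$ by \eqref{eq:DL}. For $c_1=c_1(b)$ small enough, conditions \eqref{eq:small} and \eqref{eq:fano} hold, $\tau\le w/2$, and $Mw\le m$. The lower bound is of order
\[
\frac{\eps M\tau}m\asymp\Big(\frac mM\Big)^{1/b}\sqrt{\frac{M\log J}k}\asymp\cR .
\]

\paragraph{$\bullet$ The case $k<\log n$.} Take $M=1$, $J=\lceil256\,n^{1/(2+4b)}\rceil$ and $\tau=w=c_1\log n/n$. Again \eqref{eq:small} and \eqref{eq:fano} hold for $c_1$ small enough. Since $\tau\ge c_1m$, the lower bound is of order $\eps\asymp\cR$. \qed

\section{Classical inequalities}\label{app:tools}

\paragraph{(B1) Binomial variables.} Let $N$ be binomial with mean $\nu$. For $t\ge0$ and $p\ge1$,
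\[
\Pp(N\le\nu-t)\le e^{-t^2/(2\nu)},\qquad\|N-\nu\|_p\le C\big(\sqrt{p\operatorname{Var}N}+p\big);
\]
see \citet[Chapter~2]{BLM}. If $\nu$ is an integer, it is a median of $N$ \citep{KB}.

\paragraph{(B2) Bernstein's and Talagrand's inequalities.} Let $\mathcal H$ be a class of functions, separable for the sup norm, with $|f|\le B$ and $Pf^2\le v$ for all $f\in\mathcal H$. Let $Y=\sup_{\mathcal H}|(P_n-P)f|$. If $|\mathcal H|\le e^H$ with $H\ge1$, then $\E Y\le C(\sqrt{vH/n}+BH/n)$. In general, $Y\le C(\E Y+\sqrt{vz/n}+Bz/n)$ with probability at least $1-e^{-z}$. See \citet[Chapters~2 and~12]{BLM}.

\paragraph{(B3) Symmetrization and contraction.} If $\chi$ is $\lambda$-Lipschitz with $\chi(0)=0$, and the $\sigma_j$ are independent random signs, then
\[
\E\sup_{f\in\mathcal H}|(P_n-P)\chi(f)|\le\frac{4\lambda}n\,\E\sup_{f\in\mathcal H}\Big|\sum_j\sigma_jf(X_j)\Big|;
\]
see \citet[Theorem~4.12 and Lemma~6.3]{LT}.

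\paragraph{(B4) Testing.} The sum of the two error probabilities of any test between $n$-samples from $P^0$ and $P^1$ is at least $\frac12e^{-n\chi^2(P^1,P^0)}$. Hence, if the values $T_0,T_1$ of a real parameter differ by $\delta$, every estimator satisfies
\[
\max_{i=0,1}\E_i|\hat T-T_i|^p\ge\tfrac14(\delta/2)^p\,e^{-n\chi^2(P^1,P^0)}.
\]
By Fano's inequality, for any reference measure $P^0$, every test among $(P^\theta)_{\theta\in\Theta}$ has maximal error probability at least $1-(n\max_\theta\chi^2(P^\theta,P^0)+\log2)/\log|\Theta|$. See \citet[Chapter~2]{Tsy}.

\end{document}
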